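# Optimal fixed-order LQG control: existence and a convergent first-order method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear-quadratic-Gaussian (LQG) control with controllers of a prescribed order $q$. The plant is finite-dimensional, or evolves on a Hilbert space with bounded input and output operators. Hyland and Bernstein showed that a minimal optimal controller, if one exists, solves four coupled equations, the optimal projection equations. Under the usual stabilizability and detectability assumptions on the weights, we prove that an optimal controller of order $q$ exists as soon as a stabilizing one does. The equations therefore have a stabilizing solution at every feasible order up to that of the unconstrained optimum. We also propose a first-order algorithm that combines gradient steps with order reduction and pole insertion. At those orders, from every stabilizing initial controller, it converges to a controller given by a solution of the equations. No boundedness or minimality of the iterates is assumed.

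## 1 Introduction

Let $\mathcal X$ be a real separable Hilbert space, finite-dimensional or not. Let $A$ generate a strongly continuous semigroup on $\mathcal X$, and let $B:\mathbb R^m\to\mathcal X$ and $C:\mathcal X\to\mathbb R^p$ be bounded. We consider the plant
$$\dot x=Ax+Bu+W^{1/2}w,\qquad y=Cx+V^{1/2}v,$$
driven by independent standard white noises $w$ and $v$. A *controller of order $q$* is a triple $\theta=(A_c,B_c,C_c)\in\mathbb R^{q\times q}\times\mathbb R^{q\times p}\times\mathbb R^{m\times q}$, which acts by
$$\dot\xi=A_c\xi+B_cy,\qquad u=C_c\xi .$$
It is *minimal* if it is controllable and observable, and *stabilizing* if the closed loop is exponentially stable. Let $\mathcal C_q$ be the set of stabilizing controllers of order $q$, and let $J(\theta)$ be the steady-state mean of $\langle Qx,x\rangle+u^\top Ru$. The *fixed-order LQG problem* is
$$\min_{\theta\in\mathcal C_q}J(\theta).\tag{1}$$

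If $q\ge\dim\mathcal X$, two Riccati equations solve (1) [21, Chapter 14]. For smaller $q$, Hyland and Bernstein [4, 8] proved that every minimal solution of (1) is given by the *optimal projection equations*, recalled in Section 2.1. These are necessary conditions, and they leave two questions.

1. Does (1) have a solution, and are the equations solvable, whenever $\mathcal C_q\neq\emptyset$?
2. Is there an iterative method that converges to a solution of the equations from every stabilizing controller?

The difficulty is that $J$ is not coercive, even up to changes of controller coordinates. At bounded cost, a closed-loop pole can approach the imaginary axis or escape to infinity. The controller can then lose order in the limit, and its cost can jump (Example 7.1). Moreover, $J$ can have suboptimal nonminimal stationary points, at which gradient descent stops [18].

For finite-dimensional plants, solvability of the equations was announced by Richter [16, 17] on the basis of a topological degree argument. We know of no complete proof of that announcement. We also know of no general answer to the first question in infinite dimension, or to the second in any dimension.

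We answer both questions. Theorem 5.2 shows that the minimum in (1) is attained. Corollary 5.3 shows that the equations are solvable at every feasible order up to that of the unconstrained optimum. At those orders, Theorem 6.2 shows that the whole sequence produced by Algorithm 6.1 converges, in closed-loop $H_2$ norm, to a controller given by a solution of the equations.

Section 2 states the assumptions and outlines the algorithm, Section 3 discusses earlier work, and Section 4 collects the tools. Existence is proven in Section 5 and convergence in Section 6. Section 7 contains two examples and an extension to constrained controllers, and Section 8 lists what remains open.

## 2 Assumptions on the plant and overview of the proposed algorithm

This section fixes the setting, states the optimal projection equations, and describes the algorithm informally.

### 2.1 Assumptions on the plant

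The following assumption is in force throughout, except in Example 7.2.

**Assumption 2.1.**

1. The matrices $V$ and $R$ are symmetric positive definite. The operators $W$ and $Q$ are bounded, self-adjoint and nonnegative, and $W$ is of trace class.
2. There are bounded operators $F$ and $L$ on $\mathcal X$ such that $A+W^{1/2}F$ and $A+LQ^{1/2}$ generate exponentially stable semigroups.

In finite dimension, condition 2 says that $(A,W^{1/2})$ is stabilizable and $(Q^{1/2},A)$ is detectable. In any dimension, it holds for every exponentially stable plant. It cannot be dropped (Example 7.2).

The closed-loop operators of $\theta$ are
$$\mathsf A:=\begin{bmatrix}A&BC_c\\B_cC&A_c\end{bmatrix},\quad \mathsf B:=\begin{bmatrix}W^{1/2}&0\\0&B_cV^{1/2}\end{bmatrix},\quad \mathsf C:=\begin{bmatrix}Q^{1/2}&0\\0&R^{1/2}C_c\end{bmatrix}.$$
The operator $\mathsf B$ is Hilbert–Schmidt. For stabilizing $\theta$,
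$$J(\theta)=\int_0^\infty\|\mathsf Ce^{\mathsf At}\mathsf B\|_{\mathrm{HS}}^2\,dt,$$
and we set $J(\theta):=\infty$ otherwise. We allow the order $0$, which means $u=0$.

Define $J_q^*:=\inf_{\mathcal C_q}J$ and $J^*:=\inf_qJ_q^*$. Appending a decoupled state $\dot\eta=-\eta$ changes neither stability nor cost, so $J_q^*$ is nonincreasing in $q$. Let $n_*$ be the least order of a stabilizing controller of cost $J^*$, with $n_*:=\infty$ if there is none. For a finite-dimensional plant that admits a stabilizing controller, $n_*$ is the McMillan degree of the classical LQG controller.

Put $\Sigma:=BR^{-1}B^*$ and $\bar\Sigma:=C^*V^{-1}C$. The *optimal projection equations of order $q$* are
$$\begin{aligned}
0&=AX+XA^*+W-X\bar\Sigma X+\tau_\perp X\bar\Sigma X\tau_\perp^*,\\
0&=A^*Y+YA+Q-Y\Sigma Y+\tau_\perp^*Y\Sigma Y\tau_\perp,\\
0&=(A-\Sigma Y)\hat X+\hat X(A-\Sigma Y)^*+X\bar\Sigma X-\tau_\perp X\bar\Sigma X\tau_\perp^*,\\
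0&=(A-X\bar\Sigma)^*\hat Y+\hat Y(A-X\bar\Sigma)+Y\Sigma Y-\tau_\perp^*Y\Sigma Y\tau_\perp .
\end{aligned}\tag{2}$$
The unknowns $X,Y,\hat X,\hat Y$ are bounded nonnegative operators with $\operatorname{rank}\hat X=\operatorname{rank}\hat Y=\operatorname{rank}\hat X\hat Y=q$. The projection is defined by a factorization
$$\hat X\hat Y=G^*M\Gamma,\qquad \Gamma G^*=I_q,\qquad \tau:=G^*\Gamma,\qquad\tau_\perp:=I-\tau,$$
where $M$ is an invertible $q\times q$ matrix. In infinite dimension, the first and third equations hold on $\operatorname{dom}A^*$, the other two hold on $\operatorname{dom}A$, and $G^*$ and $\Gamma^*$ take values in $\operatorname{dom}A$ and $\operatorname{dom}A^*$, respectively. A solution is *stabilizing* if the associated controller
$$A_c=\Gamma(A-X\bar\Sigma-\Sigma Y)G^*,\qquad B_c=\Gamma XC^*V^{-1},\qquad C_c=-R^{-1}B^*YG^*\tag{3}$$
belongs to $\mathcal C_q$.

### 2.2 Overview of the proposed algorithm

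The controllers of order at most $q$ are stratified by the McMillan degree of their transfer function. This degree is the rank of a Hankel matrix of Taylor coefficients at a fixed real point. On a sublevel set of $J$, these Hankel matrices are bounded, and the only possible degeneration is a drop in rank (Proposition 5.1).

While the $q$th singular value of the Hankel matrix exceeds a threshold, the algorithm normalizes the realization and takes a gradient step. Otherwise it reduces the controller to each lower order, adds one new pole to each stabilizing reduction, keeps the best result, and halves the threshold.

Two facts make this work. The cost can only jump down when the order drops in a limit. And adding a pole lowers the cost of every controller whose cost exceeds $J^*$.

## 3 Prior work

We review three lines of work and indicate what is borrowed from each.

### 3.1 The optimal projection equations

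Equations (2) are derived in [8] for finite-dimensional plants and in [4] for Hilbert spaces, in both cases from a given minimal optimal controller. Proposition 4.7 repeats that derivation for stationary points. Homotopy methods for fixed-order design are developed in [13, 16, 17], and approximation of the infinite-dimensional equations is studied in [5]. A degree argument of the kind announced in [16, 17] needs the solutions to stay in a compact set along the homotopy, and noncoercivity makes this delicate. Our proof uses no homotopy. For related open problems on nonstandard matrix equations, see [3].

### 3.2 Policy optimization

For finite-dimensional plants, Tang, Zheng and Li [18] prove that minimal stationary points of full order are globally optimal. Kraisler and Mesbahi [9] obtain local convergence on the quotient manifold of minimal controllers. Zheng, Sun, Fazel and Li [19] reduce a nonminimal stationary controller and append new modes in order to escape saddle points. Li, Li, Ni and Zhang [11] give a frequency-domain test for optimality among controllers of all orders, together with a convergent frequency-domain method for that unconstrained problem.

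Zheng and Tang [20] extend this test to controllers of any order. They prove that a nonminimal local minimizer, at any order, has cost $J^*$. In finite dimension, our Proposition 4.4 and the minimality assertion of Theorem 5.2 are therefore essentially theirs; we give proofs valid on Hilbert spaces. These results describe the minimizers that exist. Our contributions are attainment at reduced order and convergence from every stabilizing controller.

### 3.3 Rational approximation and rank reduction

Best $L^2$ rational approximants of bounded degree exist and have full degree unless the approximation is exact [2]. The use of weak compactness in $H_2$ comes from that open-loop setting. In (1), the degree constraint is on the controller while the norm is on the closed loop, and internal stability must also survive the limit.

Trying a descent step from several lower strata and keeping the best candidate is the technique of the P²GDR algorithm of Olikier, Gallivan and Absil [14], analyzed there in the framework of Polak [15]. That analysis concerns accumulation points for a smooth cost on a closed set. Here the cost is discontinuous across strata, and the existence of a limit must be proven. Our reduction is the Ho–Kalman construction [7] with a truncated SVD [10]. The final convergence argument follows [1].

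## 4 Preliminaries

Section 4.1 relates stability to finiteness of the cost. Sections 4.2 and 4.3 introduce the two operations that change the order. Section 4.4 links stationary points to (2). Standard semigroup facts are used as in [6].

### 4.1 Transfer functions and stability

Let $\mathbb C_+$ be the open right half-plane. We write $H_\infty$ for the bounded analytic functions on $\mathbb C_+$. We write $H_2$ for the Hardy space of functions with Hilbert–Schmidt values, with the inner product
$$\langle f,g\rangle:=\frac1{2\pi}\operatorname{Re}\int_{\mathbb R}\operatorname{tr}\big(f(i\omega)^*g(i\omega)\big)\,d\omega .$$
The Laplace transform is an isometry from $L^2(0,\infty)$ onto $H_2$, and
$$\|f(s)\|_{\mathrm{HS}}\le\|f\|_2/\sqrt{2\operatorname{Re}s}\qquad(f\in H_2,\ s\in\mathbb C_+).\tag{4}$$

For large $\operatorname{Re}s$, define
$$K_\theta:=C_c(s-A_c)^{-1}B_c,\quad T_\theta:=\mathsf C(s-\mathsf A)^{-1}\mathsf B,\quad P:=C(s-A)^{-1}B,\quad S_\theta:=K_\theta(I-PK_\theta)^{-1}.$$
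If $\theta$ is stabilizing, then $J(\theta)=\|T_\theta\|_2^2$.

With $d:=(w,v)$ and $z:=(Q^{1/2}x,R^{1/2}u)$, the plant reads $z=P_{11}d+P_{12}u$ and $y=P_{21}d+Pu$, where
$$P_{11}:=\begin{bmatrix}Q^{1/2}(s-A)^{-1}W^{1/2}&0\\0&0\end{bmatrix},\qquad P_{12}:=\begin{bmatrix}Q^{1/2}(s-A)^{-1}B\\R^{1/2}\end{bmatrix},$$
$$P_{21}:=\begin{bmatrix}C(s-A)^{-1}W^{1/2}&V^{1/2}\end{bmatrix}.$$
Hence
$$T_\theta=P_{11}+P_{12}S_\theta P_{21},\qquad K_\theta=S_\theta(I+PS_\theta)^{-1}.\tag{5}$$
The lower right block of $T_\theta$ is $R^{1/2}S_\theta V^{1/2}$. Thus $T_\theta$ and $K_\theta$ determine each other.

**Lemma 4.1.** *The set $\mathcal C_q$ is open, and $\theta\mapsto T_\theta$ is real-analytic from $\mathcal C_q$ to $H_2$. In particular, $J$ is real-analytic on $\mathcal C_q$.*

*Proof.* Let $\|e^{\mathsf At}\|\le M_1e^{-\omega_1t}$ with $\omega_1>0$. A perturbation of $\theta$ adds to $\mathsf A$ a bounded operator $E$ that is linear in the perturbation. In the Dyson–Phillips series of $e^{(\mathsf A+E)t}$, the term of degree $j$ in $E$ has norm at most
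$$M_1\frac{(M_1\|E\|t)^j}{j!}e^{-\omega_1t}\le M_1\Big(\frac{2M_1\|E\|}{\omega_1}\Big)^je^{-\omega_1t/2}.$$
For small $E$, the series therefore converges normally in the supremum norm with weight $e^{\omega_1t/2}$. Since $\mathsf B$ (in Hilbert–Schmidt norm) and $\mathsf C$ are affine in $\theta$, the claims follow. ∎

Lemma 4.2 is the only place where condition 2 of Assumption 2.1 is used directly.

**Lemma 4.2.** *If $\theta$ is minimal and $T_\theta$ agrees on some right half-plane with an element of $H_2$, then $\theta$ is stabilizing.*

*Proof.* By uniqueness of the Laplace transform, $h(t):=\mathsf Ce^{\mathsf At}\mathsf B$ is square integrable. Choose $F_c$ and $L_c$ such that $A_c+B_cF_c$ and $A_c+L_cC_c$ are Hurwitz, and set
$$\mathsf F:=\begin{bmatrix}F&0\\-V^{-1/2}C&V^{-1/2}F_c\end{bmatrix},\qquad \mathsf L:=\begin{bmatrix}L&-BR^{-1/2}\\0&L_cR^{-1/2}\end{bmatrix}.$$
The operators $\mathsf A+\mathsf{BF}$ and $\mathsf A+\mathsf{LC}$ are block triangular, with exponentially stable diagonal blocks and a bounded off-diagonal block. Both thus generate exponentially stable semigroups. Variation of constants gives
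$$e^{\mathsf At}\mathsf B=e^{(\mathsf A+\mathsf{LC})t}\mathsf B-\int_0^te^{(\mathsf A+\mathsf{LC})(t-t')}\mathsf Lh(t')\,dt',$$
$$e^{\mathsf At}=e^{(\mathsf A+\mathsf{BF})t}-\int_0^te^{\mathsf A(t-t')}\mathsf B\,\mathsf Fe^{(\mathsf A+\mathsf{BF})t'}\,dt'.$$
By Young's inequality, the first identity shows that $\|e^{\mathsf At}\mathsf B\|$ is square integrable. The second then shows the same for $\|e^{\mathsf At}\|$. Hence $\|e^{\mathsf At_0}\|<1$ for some $t_0$, which implies exponential stability. ∎

In particular, if $\theta$ is stabilizing, then every minimal realization of $K_\theta$ is stabilizing and has the same cost.

### 4.2 Pole insertion

Let $\theta\in\mathcal C_r$ and $\lambda>0$. For $a=(a_1,a_2)\in\mathbb R^m\times\mathbb R^r$ and $b=(b_1,b_2)\in\mathbb R^p\times\mathbb R^r$, define a controller of order $r+1$ by
$$\theta[\lambda,a,b]:=\left(\begin{bmatrix}A_c&a_2\\b_2^\top&-\lambda\end{bmatrix},\ \begin{bmatrix}B_c\\b_1^\top\end{bmatrix},\ \begin{bmatrix}C_c&a_1\end{bmatrix}\right).$$
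If $a=0$, the new state does not feed back. Thus $\theta[\lambda,0,b]$ is stabilizing and has cost $J(\theta)$.

To study the effect of $a$, add an input $e=(e_1,e_2)$ to the loop of $\theta$ by
$$u=C_c\xi+e_1,\qquad\dot\xi=A_c\xi+B_cy+e_2 .$$
Then
$$z=T_\theta d+T_{12}e,\qquad (y,\xi)=T_{21}d+T_{22}e,\tag{6}$$
and $T_{12},T_{21},T_{22}\in H_\infty$ because $\theta$ is stabilizing. Let $\Phi_\theta$ be the orthogonal projection onto $H_2$ of the square integrable $(m+r)\times(p+r)$ matrix function
$$i\omega\mapsto T_{12}(i\omega)^*\,T_\theta(i\omega)\,T_{21}(i\omega)^* .$$
It is real on the positive axis, and
$$\langle T_\theta,T_{12}\Psi T_{21}\rangle=\langle\Phi_\theta,\Psi\rangle\qquad(\Psi\in H_2).\tag{7}$$

**Lemma 4.3.** *For all $\lambda>0$, $a$ and $b$,*
$$\frac d{dt}J(\theta[\lambda,ta,b])\Big|_{t=0}=2\,a^\top\Phi_\theta(\lambda)\,b .$$

*Proof.* The controller $\theta[\lambda,ta,b]$ closes (6) with $e=t\,ab^\top(y,\xi)/(s+\lambda)$. Its closed-loop transfer function is
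$$T_\theta+\frac{t\,T_{12}ab^\top T_{21}}{s+\lambda-t\,b^\top T_{22}a}=T_\theta+t\,\frac{T_{12}ab^\top T_{21}}{s+\lambda}+O(t^2)\quad\text{in }H_2 .$$
Apply (7), and note that $1/(s+\lambda)$ is the reproducing kernel of $H_2$ at $\lambda$. ∎

By Lemmas 4.1 and 4.3, $\Phi_\theta(\lambda)$ is continuous in $(\theta,\lambda)$. Moreover, $2\Phi_\theta(\lambda)b$ is a block of $\nabla J(\theta[\lambda,0,b])$, so $\Phi_\theta(\lambda)$ can be obtained from $p+r$ gradients of $J$.

Proposition 4.4 shows that pole insertion detects every suboptimal controller; see [11, 20] for finite-dimensional plants.

**Proposition 4.4.** *Let $\theta\in\mathcal C_r$. If $\Phi_\theta\not\equiv0$, then some controller in $\mathcal C_{r+1}$ has cost less than $J(\theta)$. If $\Phi_\theta\equiv0$, then every stabilizing controller $\theta'$, of any order, satisfies*
$$J(\theta')=J(\theta)+\|T_{\theta'}-T_\theta\|_2^2,\tag{8}$$
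*and in particular $J(\theta)=J^*$.*

*Proof.* A nonzero analytic function does not vanish on the whole positive axis. The first claim thus follows from Lemma 4.3.

Assume that $\Phi_\theta\equiv0$, and write $S':=S_{\theta'}$. The functions $S'$, $S'P$, $I+PS'$ and $(I+PS')P$ are transfer functions of the stable loop of $\theta'$, with disturbances added to $y$ and $u$. They therefore belong to $H_\infty$, and so does
$$\Psi:=\begin{bmatrix}S'\\-B_c(I+PS')\end{bmatrix}\begin{bmatrix}I&-PC_c\end{bmatrix}.$$

We compute for large $\operatorname{Re}s$. In the loop of $\theta$ with $e=0$, we have $P_{21}d=y-PC_c\xi$, that is, $P_{21}=[\,I\ \ {-PC_c}\,]\,T_{21}$. In the loop of $\theta'$, the control and the measurement are $u'=S'P_{21}d$ and $y'=(I+PS')P_{21}d$. Hence $(u',-B_cy')=\Psi T_{21}d$.

Injecting $e=(u',-B_cy')$ into (6) yields $\xi=0$, $u=u'$ and $y=y'$. Therefore
$$T_{\theta'}-T_\theta=T_{12}\Psi T_{21},$$
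and this identity extends to $\mathbb C_+$ by analyticity. For $t>0$, the function $t\Psi/(s+t)$ is in $H_2$, so (7) gives
$$\Big\langle T_\theta,\frac t{s+t}(T_{\theta'}-T_\theta)\Big\rangle=0 .$$
Letting $t\to\infty$, dominated convergence gives $\langle T_\theta,T_{\theta'}-T_\theta\rangle=0$. This proves (8). ∎

### 4.3 Hankel matrices and order reduction

Fix $q\ge1$ and a level $\bar J\in(0,\infty)$. Let $\mathcal S$ be the set of stabilizing controllers of order at most $q$ and cost at most $\bar J$. Choose $M_0\ge1$ and $\omega_0\ge0$ such that $\|e^{At}\|\le M_0e^{\omega_0t}$, and put $\rho^2:=\bar J/(\lambda_{\min}(R)\lambda_{\min}(V))$. Fix a real number
$$\mu\ge\omega_0+2+2\rho^2M_0^2\|B\|^2\|C\|^2,\qquad\text{and let}\quad\Omega:=\{s:\operatorname{Re}s>\mu-1\}.\tag{9}$$

Controllers in $\mathcal S$ may be unstable, but Lemma 4.5 keeps their poles out of $\Omega$.

**Lemma 4.5.** *Let $\theta\in\mathcal S$. On $\Omega$, we have $\|PS_\theta\|\le\frac12$, the function $K_\theta$ is analytic, (5) holds, and $\|K_\theta(s)\|\le2\rho/\sqrt{2\operatorname{Re}s}$.*

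*Proof.* Since $R^{1/2}S_\theta V^{1/2}$ is a block of $T_\theta$, we have $\|S_\theta\|_2\le\rho$. On $\Omega$, $\|P(s)\|\le M_0\|B\|\|C\|$. Then (4) and (9) give $\|PS_\theta\|\le\frac12$. The identities (5) extend to $\Omega$ by analytic continuation, and the bound on $K_\theta$ follows from (4). ∎

Let $K$ be an $m\times p$ matrix function that is analytic on $\Omega$, real on the real axis, and tends to $0$ as $s\to+\infty$. Expand it as $K(s)=\sum_{j\ge0}m_j(\mu-s)^j$, and define the block Hankel matrices
$$H^{(l)}:=[m_{i+j}]_{i,j=0}^{l-1},\qquad H:=H^{(q)},\qquad H':=[m_{i+j+1}]_{i,j=0}^{q-1}.$$
For $1\le r\le\operatorname{rank}H$, let $UDZ^\top$ be an SVD of $H$ truncated to its $r$ largest singular values. Set $N:=D^{-1/2}U^\top H'ZD^{-1/2}$. Let $\hat C$ consist of the first $m$ rows of $UD^{1/2}$, and $\hat B$ of the first $p$ columns of $D^{1/2}Z^\top$. If $N$ is invertible, define
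$$\operatorname{red}_r(K):=(\mu I-N^{-1},\ N^{-1}\hat B,\ \hat C).\tag{10}$$
Let $\operatorname{red}_0(K)$ be the controller of order $0$. For $\theta\in\mathcal S$, we write $H(\theta)$ and $\operatorname{red}_r(\theta)$ for these objects with $K=K_\theta$. Any choice of SVD is allowed.

Lemma 4.6 is classical realization theory, stated at the point $\mu$.

**Lemma 4.6.** *The function $K$ is rational of McMillan degree at most $q$ if and only if $\operatorname{rank}H^{(l)}\le q$ for all $l$. In that case its degree is $r:=\operatorname{rank}H$, and $\operatorname{red}_r(K)$ is defined and is a minimal realization of $K$. In particular, $(H,H')$ determines $K$.*

*Proof.* If the ranks are bounded, Kronecker's theorem [7] shows that $K$ is rational.

Now let $K$ be rational. It is strictly proper because it vanishes at $+\infty$. Let $(A_c,B_c,C_c)$ be a minimal realization, of order $r$, and set $N_0:=(\mu-A_c)^{-1}$. Then $m_j=C_cN_0^j(N_0B_c)$, and $(N_0,N_0B_c,C_c)$ is minimal. Hence $\operatorname{rank}H^{(l)}\le r$ for all $l$, with equality for $l\ge r$. This proves the equivalence and the formula for the degree.

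If $1\le r\le q$, then $H=\mathcal O\mathcal R$ and $H'=\mathcal ON_0\mathcal R$, where $\mathcal O$ and $\mathcal R$ are the rank-$r$ observability and controllability matrices of that triple. Thus $UD^{1/2}=\mathcal OE$ and $D^{1/2}Z^\top=E^{-1}\mathcal R$ for an invertible matrix $E$. It follows that $N=E^{-1}N_0E$, $\hat B=E^{-1}N_0B_c$ and $\hat C=C_cE$. So (10) is similar to $(A_c,B_c,C_c)$. The case $r=0$ is trivial. ∎

### 4.4 Stationary points and the optimal projection equations

Proposition 4.7 records that the computation of [4, 8] needs only stationarity and minimality.

**Proposition 4.7.** *If $\theta\in\mathcal C_q$ is minimal and $\nabla J(\theta)=0$, then $\theta$ is the controller (3) of a stabilizing solution of (2).*

*Proof.* Consider the Gramians
$$\mathsf X:=\int_0^\infty e^{\mathsf At}\mathsf{BB}^*e^{\mathsf A^*t}dt=\begin{bmatrix}X_1&X_{12}\\X_{12}^*&X_2\end{bmatrix},\quad \mathsf Y:=\int_0^\infty e^{\mathsf A^*t}\mathsf C^*\mathsf Ce^{\mathsf At}dt=\begin{bmatrix}Y_1&Y_{12}\\Y_{12}^*&Y_2\end{bmatrix}.$$
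The operator $\mathsf X$ maps $\operatorname{dom}\mathsf A^*$ into $\operatorname{dom}\mathsf A$ and satisfies $\mathsf{AX}+\mathsf{XA}^*+\mathsf{BB}^*=0$ there. The dual statement holds for $\mathsf Y$ [6, Chapter 4].

The matrix $X_2$ is positive definite. Indeed, let $\zeta_0^\top X_2\zeta_0=0$ and $(x(t),\zeta(t)):=e^{\mathsf A^*t}(0,\zeta_0)$. Then $B_c^\top\zeta\equiv0$, so $\dot x=A^*x$ and $x\equiv0$. Hence $\zeta(t)=e^{A_c^\top t}\zeta_0$, and controllability gives $\zeta_0=0$. Likewise $Y_2$ is positive definite. Define
$$G:=X_2^{-1}X_{12}^*,\qquad\Gamma:=-Y_2^{-1}Y_{12}^*,\qquad\hat X:=G^*X_2G,\qquad\hat Y:=\Gamma^*Y_2\Gamma .$$
The Schur complements $X:=X_1-\hat X$ and $Y:=Y_1-\hat Y$ are nonnegative. The mapping properties of the Gramians give the required domain conditions.

By Duhamel's formula,
$$\tfrac12dJ=\operatorname{tr}(\mathsf Y\,d\mathsf A\,\mathsf X)+\operatorname{tr}(\mathsf Y\,d\mathsf B\,\mathsf B^*)+\operatorname{tr}(d\mathsf C\,\mathsf X\,\mathsf C^*).$$
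Stationarity therefore reads
$$Y_{12}^*X_{12}+Y_2X_2=0,$$
$$(Y_{12}^*X_1+Y_2X_{12}^*)C^*+Y_2B_cV=0,\qquad B^*(Y_1X_{12}+Y_{12}X_2)+RC_cX_2=0 .$$
The first identity is $\Gamma G^*=I$. It yields $\hat X\hat Y=G^*(X_2Y_2)\Gamma$ and the rank conditions. The other two then give the formulas for $B_c$ and $C_c$ in (3).

The $(1,2)$ and $(2,2)$ blocks of the Lyapunov equation are
$$(AG^*+BC_c)X_2+(X+\hat X)C^*B_c^\top+G^*X_2A_c^\top=0,\tag{11}$$
$$(B_cCG^*+A_c)X_2+X_2(B_cCG^*+A_c)^\top+B_cVB_c^\top=0.\tag{12}$$
Multiply (11) on the left by $\Gamma$ and subtract (12). This gives $A_c=\Gamma AG^*+\Gamma BC_c-B_cCG^*$, which is the formula in (3).

On $\operatorname{dom}A^*$, define the symmetric operator
$$\Xi:=(A-\Sigma Y)\hat X+\hat X(A-\Sigma Y)^*+X\bar\Sigma X .$$
Multiply (11) on the right by $G$, and use (3) and $\hat X\tau^*=\hat X$. The result is $\Xi\tau^*=0$. Since $\hat X\tau_\perp^*=0$, for all $x,x'\in\operatorname{dom}A^*$ we get
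$$\langle\Xi x,x'\rangle=\langle\Xi\tau_\perp^*x,\tau_\perp^*x'\rangle=\langle X\bar\Sigma X\tau_\perp^*x,\tau_\perp^*x'\rangle .$$
This is the third equation of (2). The $(1,1)$ block of the Lyapunov equation is $AX+XA^*+W+\Xi-X\bar\Sigma X=0$, which gives the first. The same computation with the Lyapunov equation for $\mathsf Y$ gives the fourth and the second. ∎

## 5 Existence of optimal controllers

In this section, we prove the compactness property behind both main theorems and then answer the first question. Proposition 5.1 says that controllers of bounded cost, once reduced to the right order, converge along a subsequence to a stabilizing controller whose cost is no larger.

**Proposition 5.1.** *Let $(\theta_k)$ be a sequence in $\mathcal S$. There are a subsequence, an integer $r\in\{0,\dots,q\}$ and a minimal controller $\bar\theta\in\mathcal C_r$ such that, along the subsequence:*

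1. *$T_{\theta_k}\to T_{\bar\theta}$ weakly in $H_2$, and so $J(\bar\theta)\le\liminf J(\theta_k)$;*
2. *$K_{\theta_k}\to K_{\bar\theta}$ locally uniformly on $\Omega$, and so $H(\theta_k)\to H(\bar\theta)$, a matrix of rank $r$;*
3. *$\operatorname{red}_r(\theta_k)$ is defined for all large $k$ and converges to $\bar\theta$.*

*Proof.* *Step 1: a limit transfer function.* The sequence $(T_{\theta_k})$ is bounded in $H_2$, so a subsequence converges weakly to some $\bar T$. The matrix functions $S_{\theta_k}$ then converge weakly to some $\bar S\in H_2$. By (4) and Vitali's theorem, they converge locally uniformly on $\mathbb C_+$. By Lemma 4.5,
$$K_{\theta_k}\to\bar K:=\bar S(I+P\bar S)^{-1}$$
locally uniformly on $\Omega$, and $\bar K(s)\to0$ as $s\to+\infty$. Passing to the limit in (5) gives, on $\Omega$,
$$\bar T=P_{11}+P_{12}\bar SP_{21},\qquad\bar S=\bar K(I-P\bar K)^{-1}.\tag{13}$$

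*Step 2: the degree of the limit.* The Taylor coefficients at $\mu$ converge, and the rank is lower semicontinuous. By Lemma 4.6, all Hankel matrices of $\bar K$ have rank at most $q$. Hence $\bar K$ is rational of degree $r\le q$, and its matrix $\bar H$ has rank $r$.

*Step 3: convergence of the reductions.* If $r=0$, let $\bar\theta$ be the controller of order $0$. Otherwise, let $U_kD_kZ_k^\top$ be the truncated SVD of $H(\theta_k)$ used in (10). Then $D_k$ converges to an invertible matrix $\bar D$, and $H(\theta_k)-U_kD_kZ_k^\top\to0$. Along a further subsequence, $U_k\to\bar U$ and $Z_k\to\bar Z$, so $\bar U\bar D\bar Z^\top$ is a compact SVD of $\bar H$.

By Lemma 4.6, the matrix $N$ built from this SVD is invertible, and (10) gives a minimal realization $\bar\theta$ of $\bar K$. The formulas defining (10) are continuous at these data. Hence $\operatorname{red}_r(\theta_k)\to\bar\theta$.

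*Step 4: stability of the limit.* By (5) and (13), $T_{\bar\theta}=\bar T$ on a right half-plane. Lemma 4.2 shows that $\bar\theta$ is stabilizing. The cost inequality is the weak lower semicontinuity of the norm. ∎

**Theorem 5.2.** *Let $q\ge1$ and $\mathcal C_q\neq\emptyset$. Then problem (1) has a solution. If $q\le n_*$, then every solution is minimal and $J_q^*<J_{q-1}^*$.*

*Proof.* Apply Proposition 5.1 to a minimizing sequence, with $\bar J:=J_q^*+1$. It gives $\bar\theta\in\mathcal C_r$ with $r\le q$ and $J(\bar\theta)\le J_q^*$. Appending $q-r$ decoupled stable states gives a solution of (1).

Let $q\le n_*$, and suppose that some solution is not minimal. By Lemma 4.2, a minimal realization $\theta$ of its transfer function lies in $\mathcal C_r$ with $r<q$, and $J(\theta)=J_q^*$. Since $r<n_*$, we have $J(\theta)>J^*$. Proposition 4.4 then gives $J_{r+1}^*<J_q^*$, which is impossible because $r+1\le q$.

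Finally, if $J_{q-1}^*$ is finite, it is attained, by the first claim or trivially if $q=1$. The equality $J_{q-1}^*=J_q^*$ would then give a nonminimal solution of (1). ∎

**Corollary 5.3.** *Let $1\le q\le n_*$. The optimal projection equations of order $q$ have a stabilizing solution if and only if $\mathcal C_q\neq\emptyset$. In that case, one such solution yields a global minimizer of (1).*

*Proof.* Necessity is part of the definition. Conversely, by Theorem 5.2 and Lemma 4.1, (1) has a minimal solution, at which $\nabla J$ vanishes. Apply Proposition 4.7. ∎

For an exponentially stable plant, $\mathcal C_q$ is never empty. The equations are then solvable at every order $q\le n_*$.

## 6 The proposed algorithm and its convergence analysis

In this section, we answer the second question. Section 6.1 defines two descent maps and bounds their step sizes from below. Section 6.2 combines them and proves convergence.

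### 6.1 The gradient and insertion maps

Fix $\beta,c\in(0,1)$, and put $\lambda_j:=1+1/j$ for $j\ge1$. Controllers carry the Frobenius norm. For $\theta\in\mathcal C_r$, each of the following maps defines a number $g\ge0$ and a path $\theta(\alpha)$.

- **Gradient map $\mathrm{GD}(\theta)$.** Let $g:=\|\nabla J(\theta)\|$ and $\theta(\alpha):=\theta-\alpha\nabla J(\theta)$.
- **Insertion map $\mathrm{INS}_\ell(\theta)$.** Choose $\lambda\in\{\lambda_1,\dots,\lambda_\ell\}$ that maximizes the largest singular value $g$ of $\Phi_\theta(\lambda)$. Choose unit vectors $a,b$ with $a^\top\Phi_\theta(\lambda)b=g$. Let $\theta(\alpha):=\theta[\lambda,-\alpha ga,b]$.

Each map returns $\theta(\alpha)$ for the first $\alpha\in\{1,\beta,\beta^2,\dots\}$ such that
$$J(\theta(\alpha))\le J(\theta)-c\,\alpha g^2.\tag{14}$$
The output is stabilizing because its cost is finite.

**Lemma 6.1.** *For every compact set $\mathcal K\subset\mathcal C_r$, there is $\alpha_{\min}>0$ such that, for all $\theta\in\mathcal K$ and all $\ell$, both line searches stop with $\alpha\ge\alpha_{\min}$.*

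*Proof.* Since $\lambda\in[1,2]$ and $\|b\|=1$, the points $\theta(0)$ stay in a compact subset of $\mathcal C_r$ or of $\mathcal C_{r+1}$. By Lemma 4.1, there are $\varepsilon,\Lambda>0$ such that the closed $\varepsilon$-neighborhood of that subset consists of stabilizing controllers and the Hessian of $J$ has norm at most $\Lambda$ on it. By continuity, $g$ is bounded by some $\bar g>0$.

The path is affine with speed $g$, and $J(\theta(0))=J(\theta)$. The derivative of $J(\theta(\alpha))$ at $0$ is $-g^2$ for the gradient map and, by Lemma 4.3, $-2g^2$ for the insertion map. Hence, for $\alpha\le\varepsilon/\bar g$,
$$J(\theta(\alpha))\le J(\theta)-\alpha g^2+\tfrac12\Lambda\alpha^2g^2 .$$
So (14) holds for $\alpha\le\alpha_0:=\min\{\varepsilon/\bar g,\,2(1-c)/\Lambda\}$, and we may take $\alpha_{\min}:=\min\{1,\beta\alpha_0\}$. ∎

### 6.2 The algorithm

We write $\sigma_q$ for the $q$th largest singular value.

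> **Algorithm 6.1**
>
> **Require:** $q\ge1$; $\beta,c\in(0,1)$; $\Delta>0$; $\mu$ satisfying (9) for some $\bar J\ge J(\theta_0)$.
>
> **Input:** $\theta_0\in\mathcal C_q$.
>
> Set $\ell:=1$. For $k=0,1,2,\dots$:
>
> 1. *Gradient iteration.* If $\sigma_q(H(\theta_k))>2^{-\ell}\Delta$, set $\theta_{k+1}:=\mathrm{GD}(\operatorname{red}_q(\theta_k))$.
> 2. *Reduction iteration.* Otherwise, compute $\mathrm{INS}_\ell(\operatorname{red}_r(\theta_k))$ for every $r\in\{0,\dots,q-1\}$ such that $\operatorname{red}_r(\theta_k)$ is defined and stabilizing. Let $\theta_{k+1}$ have least cost among these controllers and $\theta_k$. Increase $\ell$ by one.

In a gradient iteration, $H(\theta_k)$ has rank $q$. By Lemmas 4.6 and 4.2, $\operatorname{red}_q(\theta_k)$ is then a stabilizing realization of $K_{\theta_k}$. The algorithm is thus well defined, the cost is nonincreasing, and all iterates lie in $\mathcal S$. Apart from the choice of $\mu$, the plant enters only through values and gradients of $J$.

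**Theorem 6.2.** *Let $(\theta_k)$ be produced by Algorithm 6.1. There is a minimal stabilizing controller $\bar\theta$ such that $\|T_{\theta_k}-T_{\bar\theta}\|_2\to0$, and one of the following holds.*

1. *There are finitely many reduction iterations. The controller $\bar\theta$ has order $q$, satisfies $\nabla J(\bar\theta)=0$, and is given by a stabilizing solution of the optimal projection equations. Moreover, $J(\theta_k)-J(\bar\theta)=O(k^{-\gamma})$ for some $\gamma>1$.*
2. *There are infinitely many reduction iterations. The controller $\bar\theta$ has order less than $q$, and $J(\bar\theta)=J^*$.*

*If $q\le n_*$, the first alternative holds.*

*Proof.* Let $J_\infty:=\lim_kJ(\theta_k)$. Step 1 treats the second alternative, and Steps 2 to 4 treat the first.

*Step 1: infinitely many reduction iterations.* Along these iterations, $\ell\to\infty$ and $\sigma_q(H(\theta_k))\to0$. Apply Proposition 5.1 to them. We obtain a subsequence and a minimal $\bar\theta\in\mathcal C_r$ such that
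$$r<q,\qquad J(\bar\theta)\le J_\infty,\qquad\vartheta_k:=\operatorname{red}_r(\theta_k)\to\bar\theta .$$
For large $k$ in the subsequence, $\vartheta_k$ lies in a compact subset of $\mathcal C_r$. Thus $\mathrm{INS}_\ell(\vartheta_k)$ is one of the candidates, and
$$J(\theta_{k+1})\le J(\vartheta_k)-c\,\alpha_{\min}\,g_k^2,\qquad g_k:=\max_{j\le\ell}\|\Phi_{\vartheta_k}(\lambda_j)\|_{\mathrm{op}} .$$
Fix $j$ and let $k\to\infty$ along the subsequence. Since $J$ and $\theta\mapsto\Phi_\theta(\lambda_j)$ are continuous on $\mathcal C_r$,
$$J_\infty\le J(\bar\theta)-c\,\alpha_{\min}\|\Phi_{\bar\theta}(\lambda_j)\|_{\mathrm{op}}^2\le J(\bar\theta)\le J_\infty .$$
Hence $J(\bar\theta)=J_\infty$ and $\Phi_{\bar\theta}(\lambda_j)=0$ for every $j$. The points $\lambda_j$ accumulate at $1\in\mathbb C_+$, so $\Phi_{\bar\theta}\equiv0$. By Proposition 4.4, $J(\bar\theta)=J^*$ and, along the whole sequence,
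$$\|T_{\theta_k}-T_{\bar\theta}\|_2^2=J(\theta_k)-J_\infty\to0 .$$
In this case $n_*\le r<q$, which also proves the last assertion of the theorem.

*Step 2: compactness when there are finitely many reduction iterations.* There are $k_0$ and $\delta>0$ such that every iteration $k\ge k_0$ is a gradient iteration with $\sigma_q(H(\theta_k))>\delta$. For these $k$, put $\vartheta_k:=\operatorname{red}_q(\theta_k)$, which has the same transfer function and cost as $\theta_k$.

Whenever Proposition 5.1 is applied to a subsequence of $(\theta_k)$, the limit Hankel matrix has rank $q$. Hence the closure $\mathcal K$ of $\{\vartheta_k:k\ge k_0\}$ is a compact set of minimal controllers in $\mathcal C_q\cap\mathcal S$.

Let $g_k:=\|\nabla J(\vartheta_k)\|$, let $\alpha_k$ be the accepted step size, and let $e_k:=J(\theta_k)-J_\infty\ge0$. By (14) and Lemma 6.1,
$$e_k-e_{k+1}\ge c\,\alpha_kg_k^2,\qquad\alpha_{\min}\le\alpha_k\le1.\tag{15}$$
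So $g_k\to0$. On the compact set $\mathcal A$ of accumulation points of $(\vartheta_k)$, we have $\nabla J=0$ and $J=J_\infty$.

*Step 3: summability of the steps.* The Łojasiewicz inequality [12] states that a real-analytic function $f$ satisfies $\|\nabla f(x)\|\ge\kappa|f(x)-f(x_0)|^\nu$ near any point $x_0$, for some $\kappa>0$ and $\nu<1$. Apply it to $J$ and cover $\mathcal A$ by finitely many such neighborhoods. We obtain $\kappa>0$ and $\nu\in(\frac12,1)$ with $g_k\ge\kappa e_k^\nu$ for all large $k$.

If $e_k>0$, concavity and (15) give
$$e_k^{1-\nu}-e_{k+1}^{1-\nu}\ge(1-\nu)e_k^{-\nu}(e_k-e_{k+1})\ge(1-\nu)c\,\kappa\,\alpha_kg_k .$$
If $e_k=0$, then $e_{k+1}=g_k=0$ by (15). Summing over $k$ yields
$$\sum_k\|\theta_{k+1}-\vartheta_k\|=\sum_k\alpha_kg_k<\infty.\tag{16}$$

Also, $e_k-e_{k+1}\ge c\,\alpha_{\min}\kappa^2e_k^{2\nu}$ for large $k$. By convexity, as long as $e_{k+1}>0$,
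$$e_{k+1}^{1-2\nu}-e_k^{1-2\nu}\ge(2\nu-1)c\,\alpha_{\min}\kappa^2 .$$
Hence $e_k=O(k^{-\gamma})$ with $\gamma:=1/(2\nu-1)>1$.

*Step 4: convergence.* By Lemma 4.5 and minimality, $\mu$ is not an eigenvalue of $A_c$ at any point of $\mathcal K$. The map
$$\mathbf m:\theta\mapsto\big(C_c(\mu-A_c)^{-j-1}B_c\big)_{j=0}^{2q-1}$$
is therefore Lipschitz on a neighborhood of $\mathcal K$. It returns the first $2q$ Taylor coefficients $m_j$, so $\mathbf m(\vartheta_{k+1})=\mathbf m(\theta_{k+1})$ for large $k$. By (16),
$$\sum_k\|\mathbf m(\vartheta_{k+1})-\mathbf m(\vartheta_k)\|<\infty,$$
and $\mathbf m(\vartheta_k)$ converges.

All points of $\mathcal A$ thus have the same pair $(H,H')$. By Lemma 4.6, they have the same transfer function. Pick $\bar\theta\in\mathcal A$. Since $\theta\mapsto T_\theta$ is continuous on the compact set $\mathcal K$, we conclude that $T_{\theta_k}=T_{\vartheta_k}\to T_{\bar\theta}$ in $H_2$. Finally, $\bar\theta$ is minimal and stationary, so Proposition 4.7 applies. ∎

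## 7 Complementary results

The results of this section are not used above. Section 7.1 illustrates the difficulty and the role of Assumption 2.1, and Section 7.2 extends the existence theorem.

### 7.1 Two examples

The first example shows that the cost inequality in Proposition 5.1 can be strict.

**Example 7.1.** Let $A$ be exponentially stable, $m=p=1$ and $R=V=1$. Let $K_\lambda(s):=\sqrt{2\lambda}/(s+\lambda)$. Then $\|K_\lambda\|_2=1$, while $\|K_\lambda\|_\infty\to0$ as $\lambda\to\infty$. For large $\lambda$, the function $S_\lambda:=K_\lambda/(1-PK_\lambda)$ is in $H_2\cap H_\infty$, with $\|S_\lambda\|_\infty\to0$ and $\|S_\lambda\|_2\to1$.

By (5) and Lemma 4.2, the first-order realization of $K_\lambda$ is then stabilizing. The lower right block of $P_{12}S_\lambda P_{21}$ is $S_\lambda$. Each other block is $S_\lambda$ times a fixed $H_2$ function, and so tends to $0$ in $H_2$. The cost therefore tends to $J_0^*+1$, although $K_\lambda$ tends uniformly on $\mathbb C_+$ to the zero controller, whose cost is $J_0^*$.

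The second example shows that existence can fail without condition 2 of Assumption 2.1.

**Example 7.2.** Let $\mathcal X=\mathbb R$, $A=Q=0$ and $B=C=W=V=R=1$. For $\varepsilon>0$, the controller $-\varepsilon/(s+1)$ is stabilizing and has cost $(\varepsilon+\varepsilon^2)/2$. Hence $J_q^*=0$ for all $q\ge1$. Zero cost forces $K_\theta=0$, which does not stabilize the integrator. So (1) has no solution.

### 7.2 Decentralized controllers and $H_\infty$ constraints

Proposition 5.1 also gives existence under the following constraints.

**Proposition 7.3.** *Consider the stabilizing controllers of order at most $q$ that satisfy one or both of the following:*

1. *for fixed partitions of $u$ and $y$, $K_\theta$ is block diagonal and its $i$th block has degree at most a given integer $q_i$;*
2. *$\|E_1T_\theta E_2\|_\infty\le\eta$, for given bounded operators $E_1,E_2$ and a given $\eta>0$.*

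*If this set is nonempty, then $J$ attains its minimum on it.*

*Proof.* Apply Proposition 5.1 to a minimizing sequence. Locally uniform convergence preserves the block structure. Step 2 of the proof of that proposition, applied to each block, preserves the degree bounds. Weak convergence in $H_2$ gives weak convergence of $T_{\theta_k}(s)$ at each $s\in\mathbb C_+$, and this preserves the bound in the second constraint. So $\bar\theta$ is feasible, and it is optimal. ∎

## 8 Conclusion

Under Assumption 2.1, the fixed-order LQG problem has a solution whenever it is feasible. Up to the order $n_*$, a stabilizing solution of the optimal projection equations exists and is obtained as the limit of a first-order method. Three limitations remain.

1. Theorem 6.2 gives a minimal stationary controller, which need not be a global minimizer of (1). Reduced-order problems can have suboptimal local minimizers, already for second-order plants [20].
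2. The algorithm needs a stabilizing initial controller, and we do not address how to decide whether $\mathcal C_q$ is empty. The number of reduction iterations is finite for $q\le n_*$, but we have no a priori bound on it.
3. Unbounded input and output operators, which arise in boundary control, are not covered.

## References

[1] P.-A. Absil, R. Mahony, and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16, 2005.

[2] L. Baratchart. Existence and generic properties of $L^2$ approximants for linear systems. *IMA J. Math. Control Inform.* 3, 1986.

[3] D. S. Bernstein. Some open problems in matrix theory arising in linear systems and control. *Linear Algebra Appl.* 162–164, 1992.

[4] D. S. Bernstein and D. C. Hyland. The optimal projection equations for finite-dimensional fixed-order dynamic compensation of infinite-dimensional systems. *SIAM J. Control Optim.* 24, 1986.

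[5] D. S. Bernstein and I. G. Rosen. Finite-dimensional approximation for optimal fixed-order compensation of distributed parameter systems. ICASE Report 88-36, 1988.

[6] R. F. Curtain and H. Zwart. *An Introduction to Infinite-Dimensional Linear Systems Theory.* Springer, 1995.

[7] B. L. Ho and R. E. Kalman. Effective construction of linear state-variable models from input/output functions. *Regelungstechnik* 14, 1966.

[8] D. C. Hyland and D. S. Bernstein. The optimal projection equations for fixed-order dynamic compensation. *IEEE Trans. Automat. Control* 29, 1984.

[9] S. Kraisler and M. Mesbahi. Output-feedback synthesis orbit geometry: quotient manifolds and LQG direct policy optimization. *IEEE Control Syst. Lett.* 8, 2024.

[10] S. Y. Kung. A new identification and model reduction algorithm via singular value decomposition. *Proc. 12th Asilomar Conference*, 1978.

[11] H. Li, X. Li, Y.-H. Ni, and X. Zhang. Policy optimization in the linear quadratic Gaussian problem: a frequency domain perspective. Preprint, 2025.

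[12] S. Łojasiewicz. *Ensembles semi-analytiques.* IHES notes, 1965.

[13] M. Mercadal. *$H_2$, Fixed Architecture, Control Design for Large Scale Systems.* PhD thesis, MIT, 1990.

[14] G. Olikier, K. A. Gallivan, and P.-A. Absil. First-order optimization on stratified sets. arXiv:2303.16040, 2023.

[15] E. Polak. *Computational Methods in Optimization.* Academic Press, 1971.

[16] S. Richter. A homotopy algorithm for solving the optimal projection equations for fixed-order dynamic compensation: existence, convergence and global optimality. *Proc. American Control Conference*, 1987.

[17] S. Richter and E. G. Collins, Jr. A homotopy algorithm for reduced order compensator design using the optimal projection equations. *Proc. IEEE Conference on Decision and Control*, 1989.

[18] Y. Tang, Y. Zheng, and N. Li. Analysis of the optimization landscape of linear quadratic Gaussian (LQG) control. *Math. Program.* 202, 2023.

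[19] Y. Zheng, Y. Sun, M. Fazel, and N. Li. Escaping high-order saddles in policy optimization for linear quadratic Gaussian (LQG) control. arXiv:2204.00912, 2022.

[20] Y. Zheng and Y. Tang. No spurious local minima in full-order linear quadratic Gaussian control. arXiv:2609.32875, 2026.

[21] K. Zhou, J. C. Doyle, and K. Glover. *Robust and Optimal Control.* Prentice Hall, 1996.
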